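\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{stheorem}{Theorem}[section]
\newtheorem{sproposition}[stheorem]{Proposition}
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{sclaim}[stheorem]{Claim}
\theoremstyle{definition}
\newtheorem{sdefinition}[stheorem]{Definition}
\newtheorem{sremark}[stheorem]{Remark}
\newtheorem{sremarks}[stheorem]{Remarks}
\newtheorem{sexamples}[stheorem]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
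\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\GG}{\mathbb G}
\newcommand{\Af}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ol}{\overline}

\title[Algebraically generated groups]{The Lie algebra of the closure of an algebraically generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a subgroup $G$ of an ind-group which is generated by connected algebraic subgroups, Kraft and Zaidenberg asked whether the Lie algebras of these subgroups generate the Lie algebra of the closure of $G$. We show that the answer is negative, already for two unipotent groups of automorphisms of $\Af^{15}$, and that it is positive if $G$ is closed and the base field is uncountable. We also prove that, in characteristic zero, every element of the Lie algebra of an affine ind-group is the velocity of a curve, and that over an uncountable field a surjective homomorphism has a surjective differential.
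\end{abstract}

{\small \tableofcontents}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $\cG$ be an affine ind-group over $k$, for example the automorphism group $\Aut(X)$ of an affine variety. A family $(G_i)_{i\in I}$ of connected algebraic subgroups of $\cG$ generates an abstract group $G$, which is said to be \emph{algebraically generated}, and the $\Lie(G_i)$ generate a Lie algebra $L(G)$. The purpose of this paper is to compare $L(G)$ with the Lie algebra of the Zariski closure $\ol G$. The inclusion $L(G)\subseteq \Lie(\ol G)$ is clear, and Kraft and Zaidenberg ask whether it is an equality \cite[Question 1]{KZ}. It is not.

\begin{stheorem} (see Theorem \ref{thm_affine})
For each $n\geq 15$, there are two unipotent algebraic subgroups of $\Aut(\Af^n)$ which generate a group $G$ such that $L(G)\neq \Lie(\ol G)$.
\end{stheorem}

Equality was known when $L(G)$ is finite dimensional \cite[Theorem A]{KZ}, and in some infinite dimensional examples \cite[\S 1.10]{KZ}. Our counterexample comes from two classical identities of algebraic $K$-theory. We do not know the smallest possible value of $n$; in particular we leave the case of the plane open.

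The failure is caused by the passage to the closure.

\begin{stheorem} (see Theorem \ref{thm_closed})
Assume that $k$ is uncountable. If the algebraically generated group $G$ is closed in $\cG$, then $\Lie(G)=L(G)$.
\end{stheorem}

For a countable family, and over any $k$, we show that $L(G)$ is the Lie algebra of an ind-group which injects in $\ol G$ with dense image (Theorem \ref{thm_integral}). The counterexample therefore behaves like a dense line in a compact torus. As for Lie groups, $L(G)$ and $\Lie(\ol G)$ always have the same derived algebra (Proposition \ref{prop_derived}).

The difficulty in the positive results is that the varieties which filter an ind-group are in general singular at the identity, and the Zariski tangent space at a singular point is not controlled by the nearby smooth points. To get around this, Kraft and Zaidenberg introduce the ideal $L_\cG\subseteq\Lie(\cG)$ spanned by the tangent spaces of those algebraic subsets which are smooth at the identity. They prove that it behaves well under surjective homomorphisms, and they leave open the same statement for $\Lie(\cG)$ \cite[\S 1.11]{KZ}. We settle this as well.

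\begin{stheorem} (see Theorems \ref{thm_curves} and \ref{thm_onto})
We have $L_\cG=\Lie(\cG)$. If $k$ is uncountable, every surjective homomorphism $\cG\to\cH$ of affine ind-groups induces a surjection $\Lie(\cG)\to\Lie(\cH)$.
\end{stheorem}

For $\cG$ connected and $\cH$ a linear algebraic group, the second assertion is due to Furter and Kraft \cite{FK}. Our main tool is Proposition \ref{prop_tangent}: a subvariety which is generically tangent to a Lie subalgebra is tangent to it everywhere, singular points included. Smooth curves tangent to a Lie ideal were recently used by Perepechko and Zaidenberg to study solvability and nilpotence \cite{PZ}, and we borrow their terminology.

\section{Tangent morphisms}

\subsection{Notations and conventions}\label{subsec_not}
A \emph{variety} is a reduced separated $k$-scheme of finite type, possibly reducible; its points are its $k$-points.

We follow \cite{FK} for ind-groups. Thus $\cG$ is the union of a chain $\cG_1\subseteq\cG_2\subseteq\cdots$ of closed embeddings of affine varieties containing the identity $e$, and its Lie algebra is $\fg=\bigcup_d T_e\cG_d$. A morphism from a variety to $\cG$ is a morphism to some $\cG_d$. An \emph{algebraic subset} is a locally closed subset of some $\cG_d$, with its reduced structure. A closed subgroup $H$ is an ind-group, filtered by the varieties $H\cap\cG_d$. For a commutative $k$-algebra $R$, we denote by $\cG(R)$ the group $\bigcup_d\cG_d(R)$.

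For $\xi\in\fg$, the map $g\mapsto\Ad(g)\xi$ is a morphism from $\cG$ to the vector space $\fg$, and its differential at $e$ is $\eta\mapsto[\eta,\xi]$ \cite[\S 7]{FK}. In particular $\fg$ is a rational module for any algebraic group $H$ mapping to $\cG$. Recall that, for $H$ connected, a subspace of a rational $H$-module is $H$-stable if and only if it is $\Lie(H)$-stable, and a vector is fixed if and only if it is killed by $\Lie(H)$.

If $X$ is an affine variety, $\Aut(X)$ is an affine ind-group, and a morphism $Y\to\Aut(X)$ is the same thing as an algebraic family of automorphisms \cite[Theorem 5.1.1]{FK}. Differentiating families gives an injective anti-homomorphism from $\Lie(\Aut(X))$ to the Lie algebra of vector fields on $X$ \cite[Proposition 7.2.4]{FK}. We identify $\Lie(\Aut(X))$ with its image.

\subsection{Distributions}
For a point $y$ of a variety $Y$, we consider the coalgebra of distributions
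\[
D(Y,y)=\varinjlim_m\,(\cO_{Y,y}/\fm_y^m)^*.
\]
Its full linear dual is the completed local ring $\widehat\cO_{Y,y}$, and its primitive elements form the tangent space $T_yY$. This construction is covariant, sends closed embeddings to injections, and sends products to tensor products. Hence
\[
D=\bigcup_d D(\cG_d,e)
\]
is a connected cocommutative Hopf algebra, whose Lie algebra of primitive elements is $\fg$.

According to the theorem of Cartier and Kostant \cite[Theorem 5.6.5]{Mo}, a connected cocommutative Hopf algebra in characteristic zero is the enveloping algebra of its primitive elements. So $D=U(\fg)$. For a Lie subalgebra $\fl\subseteq\fg$, the Poincar\'e--Birkhoff--Witt theorem identifies $U(\fl)$ with the subalgebra of $D$ generated by $\fl$ and gives
\begin{equation}\label{eq_pbw}
U(\fl)\cap\fg=\fl .
\end{equation}

Let $B$ be a complete noetherian local $k$-algebra with residue field $k$, and let $g\in\cG_d(B)$ reduce to $e$. For each $m$, the map $\cO_{\cG_d,e}/\fm_e^m\to B/\fm_B^m$ induced by $g$ is an element of $D\otimes B/\fm_B^m$. We obtain the \emph{expansion}
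\[
\widehat g\in\varprojlim_m\, D\otimes B/\fm_B^m .
\]
It is functorial in $B$, and it is multiplicative in $g$ by definition of the product of $D$. For $B=k[[t_1,\dots,t_n]]$, it is a power series with coefficients in $D$ and constant term $1$.

\subsection{The logarithmic derivative}
Let $R$ be a commutative $k$-algebra, let $M$ be an $R$-module and let $R\oplus M$ be the trivial square-zero extension. The kernel of $\cG(R\oplus M)\to\cG(R)$ is $\fg\otimes_kM$. A $k$-derivation $\partial:R\to M$ defines a ring homomorphism $\sigma_\partial:R\to R\oplus M$, $a\mapsto a+\partial a$. For $g\in\cG(R)$ we put
\[
\ell_\partial(g)=g^{-1}\,\sigma_\partial(g)\ \in\ \fg\otimes_kM .
\]

Let $f:Y\to\cG$ be a morphism from an affine variety. The universal derivation of $\cO(Y)$ gives a form $\omega_f\in\fg\otimes\Omega^1(Y)$, whose value on $v\in T_yY$ is $f(y)^{-1}df_y(v)$. If $\gamma:\Spec R\to Y$ is a $k$-morphism and $\partial:R\to R$ is a derivation, then $\ell_\partial(f\circ\gamma)$ is the contraction of $\omega_f$ with the derivation $\partial\circ\gamma^*$. The form $\omega_f$ is unchanged by left translation of $f$, and
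\begin{equation}\label{eq_product}
\omega_{f_1f_2}=\Ad(f_2^{-1})\,\omega_{f_1}+\omega_{f_2}.
\end{equation}

\begin{sremark}
This is the classical logarithmic derivative. For Laurent series, the cocycle $g^{-1}\sigma(g)$ attached to a change of parameter $\sigma$ is studied by Florence and Gille in linear groups \cite{FG}, and the logarithmic derivative by Perepechko in $\Aut(X)$ \cite{P}. These papers are concerned with poles, whereas our arcs have none.
\end{sremark}

\begin{slemma}\label{lem_ode}
Let $R=k[[t_1,\dots,t_n]]$, put $\partial_i=\partial/\partial t_i$, and let $g\in\cG(R)$ reduce to $e$. For a Lie subalgebra $\fl\subseteq\fg$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\ell_{\partial_i}(g)\in\fl\otimes R$ for $i=1,\dots,n$;
\item[(ii)] all coefficients of $\widehat g$ belong to $U(\fl)$.
\end{enumerate}
\end{slemma}

\begin{proof}
Write $\ell_i=\ell_{\partial_i}(g)$. Viewed as a point of $\cG(R[\epsilon])$, where $\epsilon^2=0$, it has expansion $1+\epsilon\ell_i$. The expansion of $\sigma_{\partial_i}(g)$ is $\widehat g+\epsilon\,\partial_i\widehat g$. By multiplicativity we get
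\begin{equation}\label{eq_ode}
\partial_i\,\widehat g=\widehat g\;\ell_i\qquad\text{in } D[[t_1,\dots,t_n]].
\end{equation}

(i) $\Longrightarrow$ (ii). Since $k$ has characteristic zero, \eqref{eq_ode} expresses each non-constant coefficient of $\widehat g$ as a linear combination of products of a coefficient of $\widehat g$ of lower degree with a coefficient of some $\ell_i$. We conclude by induction on the degree.

(ii) $\Longrightarrow$ (i). The series $\widehat g$ is invertible in $U(\fl)[[t_1,\dots,t_n]]$. Thus the coefficients of $\ell_i=\widehat g^{\,-1}\partial_i\widehat g$ lie in $U(\fl)\cap\fg$, which is $\fl$ by \eqref{eq_pbw}. They span a finite dimensional space, so $\ell_i\in\fl\otimes R$.
\end{proof}

\subsection{The tangency criterion}
We fix a Lie subalgebra $\fl\subseteq\fg$.

\begin{sdefinition}
A morphism $f:Y\to\cG$ from a variety is \emph{tangent to $\fl$} if $f(y)^{-1}df_y(T_yY)\subseteq\fl$ for every point $y\in Y$. An algebraic subset of $\cG$ is tangent to $\fl$ if its inclusion is.
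\end{sdefinition}

We stress that $T_yY$ is the full Zariski tangent space. For $y\in Y$, we denote by $f_y$ the translate $f(y)^{-1}f$, which sends $y$ to $e$.

\begin{sproposition}\label{prop_tangent}
Let $f:Y\to\cG$ be a morphism from a variety.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is tangent to $\fl$;
\item[(ii)] the restriction of $f$ to some dense open subset is tangent to $\fl$;
\item[(iii)] $(f_y)_*D(Y,y)\subseteq U(\fl)$ for every $y\in Y$.
\end{enumerate}
\item If $Y$ is smooth and connected and the inclusion of {\rm (iii)} holds at one point, then $f$ is tangent to $\fl$.
\end{enumerate}
\end{sproposition}

\begin{proof}
(1) The implication (i) $\Longrightarrow$ (ii) is trivial, and (iii) $\Longrightarrow$ (i) follows from \eqref{eq_pbw}. Assume (ii) and fix $y\in Y$. We can suppose that $Y$ is affine, that $f(y)=e$, and that $y$ is not isolated. Let $Y^\circ$ be a smooth dense open subset on which $f$ is tangent to $\fl$. The image $\ol\omega_f$ of $\omega_f$ in $(\fg/\fl)\otimes\Omega^1(Y)$ vanishes on $Y^\circ$.

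Call an arc $\gamma:\Spec k[[t]]\to Y$ \emph{admissible} if it sends the closed point to $y$ and the generic point into $Y^\circ$. For $m\geq0$, let $v_m(\gamma)\in D(Y,y)$ be the distribution which sends a function $\varphi$ to the coefficient of $t^m$ in $\gamma^*\varphi$.

\begin{sclaim}\label{claim_arc}
If $\gamma$ is admissible, then $f_*v_m(\gamma)\in U(\fl)$ for all $m\geq 0$.
\end{sclaim}

The image of $\ell_{d/dt}(f\circ\gamma)$ in $(\fg/\fl)\otimes k[[t]]$ is a contraction of $\ol\omega_f$. It vanishes over $k(\!(t)\!)$, since the generic point of $\gamma$ lands in $Y^\circ$. It is therefore zero. By Lemma \ref{lem_ode}, the coefficients of the expansion of $f\circ\gamma$ lie in $U(\fl)$. These coefficients are the $f_*v_m(\gamma)$, which proves the Claim.

Lemma \ref{lem_arcs} of the Appendix shows that no non-zero element of $\widehat\cO_{Y,y}=D(Y,y)^*$ is killed by all the $v_m(\gamma)$ with $\gamma$ admissible. These distributions thus span $D(Y,y)$, and Claim \ref{claim_arc} gives (iii).

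\smallskip

\noindent(2) Let $y$ be the given point, let $Y'$ be an affine neighbourhood of it, and write $\widehat\cO_{Y,y}=k[[t_1,\dots,t_n]]$. The morphism $f_y$ defines a point of $\cG(\widehat\cO_{Y,y})$ which satisfies condition (ii) of Lemma \ref{lem_ode}. Hence $\ol\omega_f$ vanishes in $(\fg/\fl)\otimes\bigl(\Omega^1(Y')\otimes_{\cO(Y')}\widehat\cO_{Y,y}\bigr)$. Now $\Omega^1(Y')$ is projective and $\cO(Y')$ injects in $\widehat\cO_{Y,y}$, so $\ol\omega_f$ vanishes on $Y'$. We conclude by (1).
\end{proof}

\begin{scorollary}\label{cor_tangent}
\begin{enumerate}
\item If $f:Y\to\cG$ is tangent to $\fl$, so is the closure of $f(Y)$.
\item Assume that $k$ is uncountable. Let $f_j:Y_j\to\cG$ be countably many morphisms tangent to $\fl$. Then any algebraic subset contained in $\bigcup_j\ol{f_j(Y_j)}$ is tangent to $\fl$.
\end{enumerate}
\end{scorollary}

\begin{proof}
(1) Put $Z=\ol{f(Y)}$. Each irreducible component of $Z$ is dominated by a component of $Y$. By generic smoothness, there is a dense open subset of $Z$ each point $z$ of which is the image of a point $y$ such that $T_yY\to T_zZ$ is onto. This open subset is tangent to $\fl$, and Proposition \ref{prop_tangent}.(1) applies.

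\smallskip

\noindent(2) An irreducible variety over an uncountable algebraically closed field is not a countable union of proper closed subsets. The given subset is therefore contained in the union of finitely many of the $\ol{f_j(Y_j)}$. This finite union is tangent to $\fl$, by (1) applied to the disjoint union of the corresponding $Y_j$. Hence so is any of its subvarieties.
\end{proof}

\section{The Lie algebra of an ind-group}

We denote by $L_\cG$ the linear span in $\fg$ of the spaces $T_eY$, where $Y$ runs over the algebraic subsets of $\cG$ which contain $e$ and are smooth at $e$.

\begin{stheorem}\label{thm_curves}
\begin{enumerate}
\item We have $L_\cG=\Lie(\cG)$.
\item For each $\xi\in\Lie(\cG)$, there are a smooth curve $C$, a point $c\in C$ and a morphism $\gamma:C\to\cG$ such that $\gamma(c)=e$ and $\xi\in d\gamma_c(T_cC)$.
\end{enumerate}
\end{stheorem}

\begin{proof}
(1) The space $L_\cG$ is stable under $\Ad(\cG)$. By differentiation it is an ideal of $\fg$, as observed in \cite{KZ}. Let $y$ be a smooth point of $\cG_d$. The algebraic subset $y^{-1}\cG_d$ is smooth at $e$, so that $y^{-1}T_y\cG_d\subseteq L_\cG$. Thus the smooth locus of $\cG_d$ is tangent to $L_\cG$. By Proposition \ref{prop_tangent}.(1), $\cG_d$ itself is tangent to $L_\cG$. In particular $T_e\cG_d\subseteq L_\cG$ for all $d$.

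\smallskip

\noindent(2) By (1) we can write $\xi=\xi_1+\dots+\xi_r$ with $\xi_j\in T_eY_j$ and $Y_j$ smooth at $e$. The differential at $(e,\dots,e)$ of the multiplication $Y_1\times\dots\times Y_r\to\cG$ sends $(\xi_1,\dots,\xi_r)$ to $\xi$. It remains to note that a tangent vector at a smooth point of a variety is tangent to a smooth curve, as one sees by pulling back a line under \'etale coordinates.
\end{proof}

\begin{stheorem}\label{thm_onto}
Assume that $k$ is uncountable. If $\phi:\cG\to\cH$ is a surjective homomorphism of affine ind-groups, then $d\phi_e:\Lie(\cG)\to\Lie(\cH)$ is surjective.
\end{stheorem}

\begin{proof}
The image $\fl$ of $d\phi_e$ is a Lie subalgebra of $\Lie(\cH)$. For $g\in\cG_d$ we have
\[
\phi(g)^{-1}d\phi_g(T_g\cG_d)=d\phi_e(g^{-1}T_g\cG_d)\subseteq\fl .
\]
So the restrictions of $\phi$ to the $\cG_d$ are tangent to $\fl$, and their images cover $\cH$. By Corollary \ref{cor_tangent}.(2), each $\cH_d$ is tangent to $\fl$. Thus $T_e\cH_d\subseteq\fl$ for all $d$.
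\end{proof}

\begin{sremark}
The assumption on $k$ cannot be dropped. If $k$ is countable, the discrete ind-group $k$ maps onto $\GG_a$.
\end{sremark}

\section{Algebraically generated subgroups}

In this section $G\subseteq\cG$ is generated by a family $(G_i)_{i\in I}$ of connected algebraic subgroups, and we write $L=L(G)$. Since $L$ is stable under each $\Lie(G_i)$, it is stable under $\Ad(G)$. Formula \eqref{eq_product} has the following consequence.

\begin{slemma}\label{lem_words}
Let $f_j:Y_j\to\cG$, for $j=1,\dots,r$, be morphisms which are tangent to $L$ and whose values stabilize $L$. Then the product $f_1\cdots f_r:Y_1\times\dots\times Y_r\to\cG$ is tangent to $L$. \qed
\end{slemma}

\subsection{The integral subgroup}
Assume that $I$ is countable and non-empty. Choose a sequence $H_1,H_2,\dots$ of members of the family in which each $G_i$ occurs infinitely often. Let $Z_n$ be the closure of $H_1\cdots H_n$, and put $\widetilde G=\bigcup_nZ_n$.

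\begin{stheorem}\label{thm_integral}
The filtration by the $Z_n$ makes $\widetilde G$ an affine ind-group, and $\Lie(\widetilde G)=L(G)$. The inclusion $\widetilde G\to\ol G$ is a homomorphism of ind-groups with dense image.
\end{stheorem}

\begin{proof}
The $Z_n$ form an increasing sequence of closed algebraic subsets of $\ol G$, and their union contains $G$. By the choice of the sequence, for each $n$ there is an $m$ such that $Z_nZ_n\subseteq Z_m$ and $Z_n^{-1}\subseteq Z_m$. This proves everything except the formula for the Lie algebra.

The subalgebra $\Lie(\widetilde G)=\bigcup_nT_eZ_n$ of $\fg$ contains each $\Lie(G_i)$, so it contains $L$. Conversely, the multiplication $H_1\times\dots\times H_n\to\cG$ is tangent to $L$ by Lemma \ref{lem_words}. Hence $T_eZ_n\subseteq L$ by Corollary \ref{cor_tangent}.(1).
\end{proof}

\subsection{The closed case}
We now allow an arbitrary index set. The next lemma gathers the generating subgroups into countably many families. By a \emph{one-parameter subgroup} we mean a homomorphism $C\to\cG$, where $C=\GG_a$ or $\GG_m$.

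\begin{slemma}\label{lem_families}
There are countably many morphisms to $\cG$, tangent to $L$ and with values stabilizing $L$, whose images contain the image of every one-parameter subgroup with derivative in $L$.
\end{slemma}

\begin{proof}
Fix $C$, an integer $d$, a closed embedding $\cG_d\subseteq\Af^N$, and a finite dimensional subspace $W\subseteq\cO(C)$. The homomorphisms $C\to\cG$ with image in $\cG_d$, coordinates in $W$ and derivative in $L$ form a closed subset of $W^N$. We cut it into finitely many smooth connected affine pieces $S$, and consider the evaluation morphisms $f:S\times C\to\cG_d$. Letting $C$, $d$ and $W$ vary, with $W$ in a countable exhaustion of $\cO(C)$, we get countably many morphisms whose images have the required covering property. Their values stabilize $L$, because $C$ is connected and $L$ is stable under $\Lie(C)$.

It remains to show that $f$ is tangent to $L$. Let $t$ be a local parameter at the identity $1$ of $C$. Since $f(S\times\{1\})=\{e\}$, the expansion of $f$ in $t$ has the form $\sum_mu_mt^m$ with $u_m\in D\otimes\cO(S)$. For each $s\in S$, the homomorphism $f(s,\cdot)$ is tangent to $L$. Proposition \ref{prop_tangent}.(1) then gives $u_m(s)\in U(L)$. As $S$ is reduced, we have $u_m\in U(L)\otimes\cO(S)$.

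Expanding the $u_m$ at a point $s_0\in S$, we find that $f_*$ sends $D(S\times C,(s_0,1))$ into $U(L)$. We conclude by Proposition \ref{prop_tangent}.(2).
\end{proof}

\begin{stheorem}\label{thm_closed}
Assume that $k$ is uncountable. Then every algebraic subset of $\cG$ contained in $G$ is tangent to $L(G)$. In particular, if $G$ is closed, then $\Lie(G)=L(G)$.
\end{stheorem}

\begin{proof}
Each $G_i$ is a connected linear algebraic group, so it is generated by the images of its one-parameter subgroups. Therefore $G$ is covered by the images of the finite products of the morphisms of Lemma \ref{lem_families}. There are countably many such products, and they are tangent to $L$ by Lemma \ref{lem_words}. The first assertion follows from Corollary \ref{cor_tangent}.(2). If $G$ is closed, it applies to $G\cap\cG_d$ and gives $T_e(G\cap\cG_d)\subseteq L$ for all $d$.
\end{proof}

\subsection{The derived algebra}
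It is shown in \cite{KZ} that $L$ is an ideal of $\ol\fg=\Lie(\ol G)$. The classical argument for analytic subgroups of Lie groups gives more, with no assumption on $k$ or $I$.

\begin{sproposition}\label{prop_derived}
We have $[\,\ol\fg,\ol\fg\,]=[L,L]$.
\end{sproposition}

\begin{proof}
Put $M=[L,L]$; this is a $G$-submodule of $\fg$. Let $\xi\in\fg$ satisfy $[L,\xi]\subseteq M$. The class of $\xi$ in $\fg/M$ is killed by each $\Lie(G_i)$, so it is fixed by $G$. The condition $\Ad(g)\xi-\xi\in M$ is closed in $g$, so it holds on $\ol G$. Differentiating at $e$ gives $[\,\ol\fg,\xi]\subseteq M$.

We apply this first to all $\xi\in L$, and get $[L,\ol\fg\,]\subseteq M$. We can then apply it to all $\xi\in\ol\fg$.
\end{proof}

\section{The counterexamples}

\subsection{Traces}
Let $S$ be an affine variety with coordinate ring $P$. We view $\GL_N(P)$ as a subgroup of $\Aut(S\times\Af^N)$ through the action $g\cdot(s,v)=(s,g(s)v)$. For $m\in\Mat_N(P)$, let $V_m$ be the vector field $(s,v)\mapsto(0,m(s)v)$. The map $m\mapsto V_m$ is linear and injective, and
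\[
[V_m,V_{m'}]=-V_{mm'-m'm}.
\]
If $\mu^2=0$, then $G_\mu=\{1+a\mu\mid a\in k\}$ is a connected algebraic subgroup with Lie algebra $k\,V_\mu$.

A \emph{trace} on a $k$-algebra $\Lambda$ is a $k$-linear form $\theta$ such that $\theta(ab)=\theta(ba)$ for all $a,b\in\Lambda$.

\begin{slemma}\label{lem_trace}
Let $\theta$ be a trace on a $k$-subalgebra $\Lambda\subseteq\Mat_N(P)$. Let $\mu_1,\dots,\mu_r\in\Lambda$ satisfy $\mu_j^2=0$ and $\theta(\mu_j)=0$, and let $G$ be generated by the $G_{\mu_j}$. Assume that $G$ contains $1+\nu$, where $\nu\in\Lambda$, $\nu^2=0$ and $\theta(\nu)\neq0$. Then $V_\nu$ belongs to $\Lie(\ol G)$ but not to $L(G)$.
\end{slemma}

\begin{proof}
The kernel of $\theta$ contains the $\mu_j$ and all commutators of $\Lambda$. Hence $L(G)\subseteq\{V_m\mid m\in\ker\theta\}$, and $V_\nu\notin L(G)$.

On the other hand, $G$ contains $(1+\nu)^a=1+a\nu$ for all $a\in\ZZ$. The inverse image of $\ol G$ under the morphism $\Af^1\to\Aut(S\times\Af^N)$, $a\mapsto1+a\nu$, is closed and infinite, so it is $\Af^1$. Thus $G_\nu\subseteq\ol G$ and $V_\nu\in\Lie(\ol G)$.
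\end{proof}

\subsection{The case of a torus}\label{subsec_torus}
We put $R=k[x^{\pm1},y^{\pm1}]$ and denote by $E_{ij}$ the matrix units of $\Mat_3(R)$. The matrices
\[
\alpha=x\,(1+E_{12}),\qquad\beta=y\,(1+E_{23}),\qquad\zeta=1+E_{13}
\]
are invertible. We have $\alpha\beta=\zeta\beta\alpha$, and $\zeta$ commutes with $\alpha$ and $\beta$. They generate the Heisenberg group
\[
\Gamma=\{\alpha^a\beta^b\zeta^c\mid a,b,c\in\ZZ\}.
\]
Let $A\subseteq\Mat_3(R)$ be the $k$-linear span of $\Gamma$. It is a subalgebra and contains $E_{13}=\zeta-1$. For $m\in A$, let $\tau(m)$ be the constant term of the $(1,3)$-entry of $m$.

\begin{slemma}\label{lem_tau}
The form $\tau$ is a trace on $A$, and $\tau(E_{13})=1$.
\end{slemma}

\begin{proof}
The element $\alpha^a\beta^b\zeta^c$ is the product of $x^ay^b$ with a constant matrix. So $\tau$ vanishes on $\Gamma\smallsetminus\langle\zeta\rangle$. Let $\gamma,\gamma'\in\Gamma$. The elements $\gamma\gamma'$ and $\gamma'\gamma$ are conjugate in $\Gamma$, and $\langle\zeta\rangle$ is central. Either both lie outside $\langle\zeta\rangle$, or they are equal. In both cases $\tau(\gamma\gamma')=\tau(\gamma'\gamma)$.
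\end{proof}

It follows that $\theta_0=\tau\circ\tr$ is a trace on $\Mat_2(A)\subseteq\Mat_6(R)$, where $\tr:\Mat_2(A)\to A$ is the sum of the two diagonal blocks. It vanishes on the off-diagonal blocks. We put
\[
\nu_0=\diag(E_{13},E_{13})\in\Mat_2(A),
\]
so that $\nu_0$ is a constant matrix, $\nu_0^2=0$ and $\theta_0(\nu_0)=2$.

For $a\in A$ we write $u_+(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $u_-(a)=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$. If $a$ is invertible, then
\[
h(a):=\diag(a,a^{-1})=u_+(a)\,u_-(-a^{-1})\,u_+(a)\,u_+(-1)\,u_-(1)\,u_+(-1).
\]
We use the commutator which underlies the definition of Steinberg symbols \cite[\S\S 8--9]{Mi}. Since $\alpha\beta\alpha^{-1}\beta^{-1}=\alpha^{-1}\beta^{-1}\alpha\beta=\zeta$, it is given here by
\begin{equation}\label{eq_symbol}
h(\alpha)\,h(\beta)\,h(\alpha)^{-1}h(\beta)^{-1}=\diag(\zeta,\zeta)=1+\nu_0 .
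\end{equation}

\begin{sproposition}\label{prop_torus}
Let $G\subseteq\Aut(\GG_m^2\times\Af^6)$ be generated by the two vector groups
\[
u_+(k+k\alpha+k\beta)\qquad\text{and}\qquad u_-(k+k\alpha^{-1}+k\beta^{-1}).
\]
Then $V_{\nu_0}$ belongs to $\Lie(\ol G)$ but not to $L(G)$.
\end{sproposition}

\begin{proof}
The group $G$ contains $h(\alpha)$ and $h(\beta)$, so it contains $1+\nu_0$ by \eqref{eq_symbol}. We apply Lemma \ref{lem_trace} to the trace $\theta_0$ on $\Mat_2(A)$ and to the six off-diagonal matrices given by the displayed bases.
\end{proof}

\subsection{The case of the affine space}
The units $x$ and $y$ are not available in a polynomial ring. We therefore embed the torus in an affine space, lift the relation \eqref{eq_symbol}, and remove the error by means of generators which the trace does not see.

\begin{stheorem}\label{thm_affine}
Let $n\geq15$. There are two unipotent algebraic subgroups $U_+$ and $U_-$ of $\Aut(\Af^n)$ such that, for the group $G$ which they generate, $\Lie(\ol G)$ contains a linear locally nilpotent vector field which does not belong to $L(G)$.
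\end{stheorem}

\begin{proof}
We put $P=k[x,y,z,s_1,\dots,s_{n-15}]$ and $J=(xyz-1,s_1,\dots,s_{n-15})$. Then $P/J=R$ and $\Spec(P)\times\Af^{12}=\Af^n$. We write the elements of $\Mat_{12}(P)$ in blocks of size $6$ and denote the reduction modulo $J$ by a bar. Consider the subalgebra
\[
\Lambda=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Mat_{12}(P)\ \middle|\ \ol a\in\Mat_2(A),\ \ol b=0\right\}.
\]
The map $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\ol a$ is an algebra homomorphism $\Lambda\to\Mat_2(A)$. Composing it with $\theta_0$, we get a trace $\theta$ on $\Lambda$.

By \eqref{eq_symbol} we can write
\[
1+\nu_0=(1+\ol\mu_1)\cdots(1+\ol\mu_r)
\]
in $\Mat_2(A)$, where each $\ol\mu_j$ has a single non-zero block of size $3$, which is off the diagonal. We lift $\ol\mu_j$ to a matrix $\mu_j\in\Mat_6(P)$ of the same shape, so that $\mu_j^2=0$. Viewing the constant matrix $\nu_0$ in $\Mat_6(P)$, we put
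\[
w=(1+\mu_1)\cdots(1+\mu_r),\qquad v=w^{-1}(1+\nu_0),\qquad m=v-1 .
\]
Then $v\in\GL_6(P)$ and $\ol m=0$.

Let $\Sigma$ be the finite set which consists of the matrices
\begin{enumerate}
\item[(a)] $\diag(\mu_j,0)$ for $j=1,\dots,r$;
\item[(b)] $\diag(0,\mu_j)$ for $j=1,\dots,r$, and $\diag(0,\nu_0)$;
\item[(c)] $\begin{pmatrix}0&m\\0&0\end{pmatrix}$, $\begin{pmatrix}0&0\\1&0\end{pmatrix}$, $\begin{pmatrix}0&-v^{-1}m\\0&0\end{pmatrix}$ and $\begin{pmatrix}0&0\\-v&0\end{pmatrix}$.
\end{enumerate}
All of them belong to $\Lambda$ and have square zero. They are killed by $\theta$: in case (a) because $\ol\mu_j$ is off-diagonal, and in cases (b) and (c) because the upper left block is zero. Let $G$ be the group generated by the $G_\mu$ for $\mu\in\Sigma$.

\begin{sclaim}\label{claim_nu}
The group $G$ contains $\diag(1+\nu_0,1)$.
\end{sclaim}

The generators (a) give $\diag(w,1)\in G$, and the generators (b) give $\diag(1,v)\in G$. The generators (c) are those of Whitehead's identity
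\[
\begin{pmatrix}1&m\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-v^{-1}m\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-v&1\end{pmatrix}
=\begin{pmatrix}v&0\\0&v^{-1}\end{pmatrix},
\]
which is checked by multiplying from left to right. So $G$ contains
\[
\diag(w,1)\,\diag(v,v^{-1})\,\diag(1,v)=\diag(wv,1),
\]
and $wv=1+\nu_0$. This proves the Claim.

The matrix $\nu=\diag(\nu_0,0)$ lies in $\Lambda$ and satisfies $\nu^2=0$ and $\theta(\nu)=2$. By Lemma \ref{lem_trace} and Claim \ref{claim_nu}, the vector field $V_\nu$ belongs to $\Lie(\ol G)$ but not to $L(G)$. It is linear and locally nilpotent, since $\nu$ is a constant nilpotent matrix.

Finally, each element of $\Sigma$ is strictly upper or strictly lower triangular. The upper triangular ones generate a finite dimensional Lie algebra. By \cite[Theorem A]{KZ}, the corresponding groups $G_\mu$ generate an algebraic group $U_+$ with this Lie algebra. It consists of unitriangular matrices, so it is unipotent. We define $U_-$ in the same way. The pair $(U_+,U_-)$ generates the same group $G$ and the same Lie algebra $L(G)$ as the $G_\mu$.
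\end{proof}

\section{Applications and examples}

\subsection{Applications}
We denote by $\Aut^\circ(X)$ the neutral component of $\Aut(X)$ and by $\SAut(X)$ the subgroup generated by all subgroups isomorphic to $\GG_a$. Theorem \ref{thm_closed} gives at once the following statement.

\begin{scorollary}
Let $X$ be an affine variety over an uncountable field $k$.
\begin{enumerate}
\item If $\Aut^\circ(X)$ is generated by connected algebraic subgroups, then its Lie algebra is generated by locally finite vector fields.
\item If $\SAut(X)$ is closed, then its Lie algebra is generated by the locally nilpotent vector fields. \qed
\end{enumerate}
\end{scorollary}

A large torus also forces a positive answer, whether $G$ is closed or not.

\begin{scorollary}
Let $X$ be an irreducible affine variety and let $G\subseteq\Aut(X)$ be algebraically generated. If one of the generating subgroups is a torus $T$ with a dense orbit in $X$, then $L(G)=\Lie(\ol G)$.
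\end{scorollary}

\begin{proof}
We decompose $\Lie(\ol G)$ into weight spaces for $T$. By Proposition \ref{prop_derived}, we have $[\Lie(T),\Lie(\ol G)]\subseteq L(G)$, so the spaces of non-zero weight lie in $L(G)$. A $T$-invariant vector field is determined by its value at a point of the dense orbit, so it belongs to $\Lie(T)\subseteq L(G)$.
\end{proof}

\subsection{Examples}

\begin{sexamples}
(a) Let $G$ be as in Theorem \ref{thm_affine}. By Theorem \ref{thm_integral}, the homomorphism $\widetilde G\to\ol G$ has dense image and its differential is not surjective. Surjectivity cannot therefore be weakened to dominance in Theorem \ref{thm_onto}.

\smallskip

\noindent(b) Taking the product of $q$ copies of that example, we get an algebraically generated subgroup of $\Aut(\Af^{15q})$ for which $L(G)$ has codimension at least $q$ in $\Lie(\ol G)$.

\smallskip

\noindent(c) The group $G$ of Proposition \ref{prop_torus} is perfect. Indeed it contains $h(2)$, and $h(2)u_\pm(a)h(2)^{-1}=u_\pm(4^{\pm1}a)$. On the other hand, Proposition \ref{prop_derived} shows that the derived algebra of $\Lie(\ol G)$ is contained in $L(G)$. So the ind-group $\ol G$ has a dense perfect subgroup, while its Lie algebra is not perfect.
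\end{sexamples}

\section{Appendix: arcs}

\begin{slemma}\label{lem_arcs}
Let $Y$ be a variety, let $Y^\circ$ be a dense open subset, and let $y\in Y$ be a non-isolated point. For each non-zero $\varphi\in\widehat\cO_{Y,y}$, there is a $k$-morphism $\gamma:\Spec k[[t]]\to Y$ which sends the closed point to $y$, sends the generic point into $Y^\circ$, and satisfies $\gamma^*\varphi\neq0$.
\end{slemma}

\begin{proof}
Let $J\subseteq\cO_{Y,y}$ be the ideal of $Y\smallsetminus Y^\circ$. Neither $J$ nor $\fm_y$ is contained in a minimal prime. We can therefore choose $h\in J\fm_y$ outside all minimal primes. Since $Y$ is reduced, $h$ is not a zero divisor, and by flatness this remains true in $B=\widehat\cO_{Y,y}$. The ring $B$ is reduced \cite[7.8.3]{EGA}. Thus $\varphi h$ is a non-nilpotent element of its maximal ideal.

Let $\fp$ be maximal among the primes of $B$ which do not contain $\varphi h$. The noetherian local domain $B/\fp$ is not a field, but it becomes one after inverting $\varphi h$. By the Artin--Tate lemma it has dimension $1$. Since it is complete, its normalization is finite over it. This normalization is then a complete discrete valuation ring with residue field $k$, so it is isomorphic to $k[[t]]$. The composite $B\to B/\fp\to k[[t]]$ kills neither $\varphi$ nor $h$, and it defines the required arc.
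\end{proof}

\end{document}
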